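\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{summation}{Summation Theorem}
\newtheorem*{discriminant}{Discriminant Inequality}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frm}{\mathfrak{m}}
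\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Bs}{Bs}

\title{An Effective Form of Fujita's Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\setcounter{section}{-1}

\section*{Introduction}

In this paper we make Fujita's approximation theorem effective, with
the sharp constant that occurs in Fujita's freeness conjecture.

Let $X$ be a smooth complex projective variety of dimension $n$. For a
divisor $N$ on $X$, denote by $N^{[n]}$ the number of points outside
the base locus in which $n$ general members of $|N|$ meet. Fujita's
theorem \cite{Fujita94}, in the form given to it by Demailly, Ein and
Lazarsfeld \cite[Proposition 3.6]{DEL}, says that the volume of a big
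divisor $L$ is
\[ \vol(L) \ = \ \limsup_{k\to\infty}\ \frac{(kL)^{[n]}}{k^n}. \]
The proof in \cite{DEL} yields more: if $B$ is \emph{very ample}, then
$(K_X+L+(n+1)B)^{[n]}\ge \vol(L)$. So one explicit linear series
already accounts for the whole volume. Very ampleness enters through
Castelnuovo--Mumford regularity, just as it does in the elementary case
of the freeness conjecture \cite{Fujita87}, and one is led to ask
whether it is needed. We show that $B$ need not have any sections, and
need not even be ample.

\begin{thmA}
Let $L$ be a big divisor and $B$ a nef and big divisor on $X$. Then
\[ \big(K_X+L+(n+1)B\big)^{[n]} \ \ge \ \vol(L). \]
\end{thmA}

\noi Equality holds for every $L$ when $X=\PP^n$ and $B$ is a
hyperplane, so $n+1$ cannot be lowered.

The inequality comes from one that holds on each curve separately.
Write $U\subseteq X$ for the complement of the augmented base loci of
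$L$ and $B$. Given $k$ with $|kL|\neq\emptyset$, let $\mu:X'\lra X$
resolve the base loci of $|K_X+L+(n+1)B|$ and $|kL|$, and let $M$ and
$P_k$ be their moving parts.

\begin{thmB}
The series $|K_X+L+(n+1)B|$ has no base points in $U$. Moreover
\[ \big(M\cdot C\big) \ \ge \ \tfrac1k\big(P_k\cdot C\big) \]
for every $k$ and every irreducible curve $C\subseteq X'$ whose image
meets $U-\Bs|kL|$.
\end{thmB}

\noi Thus $M$ dominates numerically all the Fujita approximations of
$L$ at once. It follows for instance that $M$ accounts for the
restricted volume of $L$ along every subvariety meeting $U$. This is an
effective version, uniform in the subvariety, of the generalized Fujita
theorem of \cite{ELMNP}.

The freeness conjecture has recently been proved in \cite{OpenAI},
after the quadratic bound of Angehrn and Siu \cite{AS} and the linear
bound of Han \cite{Han}. Effective generation theorems for twists of
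adjoint bundles appear for example in \cite{deCataldo} and \cite{DM}.
These results produce sections that do not vanish at a given point.
When $L$ is not nef, the problem is instead to bound how much the
sections vanish along a base locus that cannot be removed. To the best
of our knowledge this has so far been done only with an auxiliary
divisor that is free. For ample $B$ one can run the argument of
\cite{DEL} with the divisor $K_X+(n+2)B$, which is free by
\cite{OpenAI}, but the twist then becomes $(n+2)K_X+(n+1)(n+2)B$.

Our idea is to regard a curve $C\lra X$ as a point of $X$ over the
function field of $C$. Following \cite{OpenAI}, we isolate this point
as a log canonical centre by minimizing an exponential functional of
valuations. The summation formula for multiplier ideals, a descendant
of the subadditivity theorem of \cite{DEL}, shows that the minimizing
flag of sections is unique. It therefore comes from a flag of vector
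bundles on $C$. Its weights decrease along the flag, while its
quotients are globally generated, and these two facts bound the degree
of the discriminant in Kawamata's subadjunction formula by the degree
of $K_X+(n+1)B$ on $C$, up to an arbitrarily small error. The
discriminant in turn bounds the excess vanishing along $C$, whatever
$L$ may be. This use of bases adapted to a filtration of a vector
bundle is suggested by work on the CM line bundle \cite{CP},
\cite{XZ1}. The method controls the base ideal in degree along curves
but not point by point, and in that respect it gives less than
\cite{DEL} does for very ample $B$; see Remark \ref{open}.

Section 1 collects background material and two lemmas. The minimizing
flag is constructed in \S 2, and is spread out over a curve in \S 3.
Theorems A and B are deduced in \S 4.

\section{Notation and Conventions}

\noi (0.1). Varieties are irreducible and defined over $\CC$, and $X$
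is smooth and projective of dimension $n\ge1$. The results of \S 2 are
algebraic, and will also be applied over the algebraic closure of the
function field of a curve, a field abstractly isomorphic to $\CC$.

\noi (0.2). Divisors are integral unless they are called
$\QQ$-divisors. The augmented base locus $\Bp(L)$ of a big divisor is
the intersection of the supports of the effective $\QQ$-divisors $E$
for which $L-E$ is ample. We abbreviate ``log canonical'' to ``lc''.

\noi (0.3). Let $\gamma:C\lra X$ be a morphism, possibly constant, from
a smooth projective curve. We put $(N\cdot\gamma)=\deg\gamma^*N$. If
$\frb\subseteq\OO_X$ is an ideal that does not vanish identically on
$\gamma(C)$, then $\gamma^*\frb$ is the effective divisor on $C$ cut
out by $\frb$.

\section{Valuations, Thresholds and Discriminants}

We begin by recalling some standard facts, for which we refer to
\cite{PAG} and \cite{JM}.

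Let $\pi:Y\lra X$ be a projective birational morphism with $Y$ smooth,
and let $\sum E_j$ be a simple normal crossing divisor containing the
exceptional locus. A component $S$ of an intersection of some of the
$E_j$, together with real weights $\alpha_j>0$ attached to these
divisors, determines a monomial valuation $v$. Its centre is $\pi(S)$,
and its log discrepancy is $A(v)=\sum\alpha_jA(E_j)$, where
$A(E_j)=1+\ord_{E_j}K_{Y/X}$. All our valuations are of this kind. We
allow the trivial one, which has centre $X$ and $A=0$. We say that $v$
is a valuation \emph{through} $y\in X$ if its centre contains $y$.

On a log resolution of divisors $D_1,\dots,D_h$, every valuation
through $y$ can be retracted to one that is monomial on that
resolution, passes through $y$, takes the same values on the $D_i$, and
has no larger log discrepancy. An effective real divisor $D$ is lc at
$y$ if and only if $v(D)\le A(v)$ for all $v$ through $y$. The
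threshold $\lct_y(\frc)$ of an ideal vanishing at $y$ is the minimum of
$A(v)/v(\frc)$ over the $v$ through $y$ with $v(\frc)>0$. It is
computed by a prime divisor, and it is Zariski lower semicontinuous
when $y$ and $\frc$ vary in a family.

We shall use tie-breaking in the following form. If $\frc$ is
$\frm_y$-primary, then there are a prime divisor $F$ computing
$\lct_y(\frc)$ and an effective $\QQ$-divisor $D'$, lc at $y$, whose
only lc place through $y$ is $F$. (Take a log resolution that is an
isomorphism away from $y$, with $\frc\OO_Y=\OO_Y(-E)$. Choose a small
general $\QQ$-divisor $G$ supported on $E$ with $-G$ relatively ample.
Then let $D'$ be the appropriate multiple of a general element of
$\pi_*\OO_Y(-m(E+G))$, for $m$ large and divisible.)

By adapting the diagonal argument of \cite{DEL}, Musta\c t\u a
\cite{Mustata} bounded the multiplier ideal of a sum. His result was
sharpened by Takagi \cite{Takagi} and by Jow and Miller \cite{JowMiller}
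to an equality.

\begin{summation}
For non-zero ideals $\fra_1,\dots,\fra_h$ and $t>0$,
\[ \JJ\big((\fra_1+\dots+\fra_h)^t\big) \ = \
\sum_{t_i\ge0,\ \sum t_i=t}
\JJ\big(\fra_1^{t_1}\cdots\fra_h^{t_h}\big). \]
\end{summation}

\noi It allows one to add two valuations, as far as finitely many
sections can tell.

\begin{lemma}\label{add}
Let $u,v$ be valuations through $y$, let $s_1,\dots,s_h$ be non-zero
sections of a line bundle, and let $x_i$ be rational numbers with
$0\le x_i\le u(s_i)+v(s_i)$. Then there is a valuation $w$ through $y$
with $w(s_i)\ge x_i$ for all $i$ and $A(w)\le A(u)+A(v)$.
\end{lemma}

\begin{proof}
We may discard the indices with $x_i=0$, and assume that some remain.
Choose $q>0$ such that all $q/x_i$ are integers, and let $\frc$ be the
ideal generated near $y$ by the $s_i^{q/x_i}$. Let $0<t<\lct_y(\frc)$.
By the Summation Theorem there are $t_i\ge0$ with sum $t$ such that
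$D=\sum(qt_i/x_i)\dv(s_i)$ has trivial multiplier ideal at $y$. Hence
\[ A(u)+A(v)\ \ge\ u(D)+v(D)\ \ge\ qt. \]
So it suffices to take for $w$ a valuation computing $\lct_y(\frc)$,
scaled so that $w(\frc)=q$.
\end{proof}

Next, let $f:F\lra C$ be a surjective morphism from a smooth projective
variety to a smooth curve. Let $\Delta$ be a $\QQ$-divisor on $F$, not
necessarily effective, with simple normal crossing support. Assume that
its horizontal components have coefficients $<1$. The
\emph{discriminant} is the $\QQ$-divisor $\Theta=\sum\theta_p\,p$ on
$C$, where $1-\theta_p$ is the largest $t$ for which every component of
$f^*p$ has coefficient $\le1$ in $\Delta+tf^*p$. It does not change
under crepant pull-back to a higher model of $F$. The semipositivity of
the moduli part, due to Kawamata \cite{Kawamata} and stated in this
generality in \cite[Theorem 0.2]{Ambro}, reads as follows over a curve.

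\begin{discriminant}
Suppose that $f_*\OO_F(\lceil-\Delta\rceil)$ has rank one, and that
$K_F+\Delta\sim_\QQ f^*(K_C+\Lambda)$ for a $\QQ$-divisor $\Lambda$ on
$C$. Then $\deg\Theta\le\deg\Lambda$.
\end{discriminant}

\noi (The rank condition forces the fibres of $f$ to be connected.)
Finally we record a familiar analogue of Siegel's lemma.

\begin{lemma}\label{siegel}
Let $\cE$ be a vector bundle of rank $e$ on a smooth projective curve
of genus $g$. There are line bundles $\cL_1,\dots,\cL_e$ and an
injection of sheaves $\bigoplus\cL_i\lra\cE$ such that
$\sum\deg\cL_i\ge\deg\cE-2ge$.
\end{lemma}

\begin{proof}
Let $0=\cE_0\subset\cE_1\subset\cdots$ be the Harder--Narasimhan
filtration, and let $\mu_j$ be the slope of $\cE_j/\cE_{j-1}$. If $\cL$
has degree $\lceil\mu_j\rceil-2g$, then all the slopes of
$\cE_j\otimes\cL^{-1}$ exceed $2g-1$, so this bundle is globally
generated. For each $j$, choose maps $\cL\lra\cE_j$ that give a basis
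of $\cE_j/\cE_{j-1}$ at the generic point.
\end{proof}

\section{The Minimizing Flag}

Throughout this section $H$ is an ample $\QQ$-divisor and $y\in X$ is a
point. We assume that for some real number $\lambda>n+1$,
\begin{equation}\label{degrees}
\big(H^d\cdot W\big)\ \ge\ \lambda^d\quad
\text{for every subvariety $W\ni y$ of dimension $d\ge1$.}
\end{equation}
The functional studied below is taken from \cite{OpenAI}. So are the
semicontinuity argument of Lemma \ref{semicont} and the plan of playing
a first variation against the Brunn--Minkowski inequality. We give full
proofs because our hypotheses are different, and because we need to
know that the minimizing flag is unique and is defined by one prime
divisor. The proof of uniqueness is in the spirit of \cite{XZ2}.

Fix $r$ such that $rH$ is a very ample divisor, and set
$R_\ell=H^0(X,\OO_X(\ell rH))$. A valuation $v$ defines a flag of
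subspaces $\{s:v(s)\ge t\}$ in $R_\ell$. A basis is \emph{compatible}
with a flag if each member of the flag is spanned by a subset of it.
Any two flags have a common compatible basis. Put
\[ Z_\ell(v)\ =\ \min_{(s_i)}\ \sum_i e^{-v(s_i)}, \]
the minimum being over all bases of $R_\ell$. It is attained exactly at
the bases compatible with $v$. For $\ell\ge1$ define
\[ \Phi_\ell(y)\ =\ \inf_{v\text{ through }y}\
\big(\,r\ell\,A(v)+\log Z_\ell(v)\,\big). \]
Every basis has an element that does not vanish at $y$, so
$Z_\ell(v)\ge1$. Using also the trivial valuation, we get
$0\le\Phi_\ell(y)\le\log\dim R_\ell$.

\begin{lemma}\label{attained}
The infimum is attained, by a valuation that is monomial on a log
resolution of the divisors of a basis compatible with it.
\end{lemma}

\begin{proof}
For each basis $(s_i)$ take a log resolution of the $\dv(s_i)$ and of
$\frm_y$, with normal crossing divisor $\sum E_j$. Record the numbers
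$A(E_j)$ and $\ord_{E_j}(s_i)$, and the sets $J$ for which
$\bigcap_{j\in J}E_j$ meets the fibre over $y$. The bases form a
variety, and a resolution over a geometric generic point spreads out.
So by Noetherian induction we can arrange that only finitely many sets
of data occur. By retraction, we are then minimizing finitely many
functions
\[ \alpha\ \longmapsto\ r\ell\sum_{j\in J}\alpha_jA(E_j)+
\log\sum_i\exp\Big(-\sum_{j\in J}\alpha_j\ord_{E_j}(s_i)\Big) \]
on closed orthants. Each is continuous and at least $\sum\alpha_j$, so
it has a minimum.
\end{proof}

We call a valuation attaining $\Phi_\ell(y)$ a \emph{minimizer in
degree $\ell$}.

\begin{proposition}\label{convex}
Let $v$ be a minimizer in degree $\ell$.
\begin{enumerate}
\item[(i)] For every basis $(s_i)$ compatible with $v$, the divisor
\[ D\ =\ \frac1{r\ell}\sum_i\frac{e^{-v(s_i)}}{Z_\ell(v)}\,\dv(s_i) \]
is lc at $y$, and $v(D)=A(v)$.
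\item[(ii)] Every minimizer in degree $\ell$ takes the same values as
$v$ on $R_\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be a valuation through $y$. Lemma \ref{add} and rational
approximation give, for any basis and any $a,b\ge0$,
\begin{equation}\label{mix}
\Phi_\ell(y)\ \le\ r\ell\big(aA(v)+bA(u)\big)
+\log\sum_ie^{-av(s_i)-bu(s_i)}.
\end{equation}
If the basis is compatible with $v$, equality holds at $(a,b)=(1,0)$.
Differentiating there in $b$ yields $u(D)\le A(u)$, and differentiating
in $a$ yields $v(D)=A(v)$. This proves (i).

If $u$ is also a minimizer, take a basis compatible with both, and put
$a=b=\frac12$. By the Cauchy--Schwarz inequality the right side of
(\ref{mix}) is at most $\Phi_\ell(y)$. So equality holds, and
$u(s_i)-v(s_i)$ is independent of $i$. This constant is zero because
some $s_i$ does not vanish at $y$, and (ii) follows.
\end{proof}

\begin{lemma}\label{semicont}
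Let $W\ni y$ be a subvariety. If $\Phi_\ell(y')<\phi$ for all $y'$ in a
dense open subset of $W$, then $\Phi_\ell(y)<\phi$.
\end{lemma}

\begin{proof}
Let $h=\dim R_\ell$. Given rational numbers $x_1\ge\dots\ge x_h\ge0$
and $b\ge0$, let $T(x,b)$ be the set of points through which there is a
valuation $v$ with $A(v)\le b$ and $v(s_i)\ge x_i$ for some basis. If
$x=0$, this is all of $X$. Otherwise choose $q$ as in Lemma \ref{add}.
Then $y'\in T(x,b)$ if and only if there is a complete flag in $R_\ell$
such that
\[ \lct_{y'}\Big(\sum_{x_i>0}\frb_i^{\,q/x_i}\Big)\ \le\ \frac bq, \]
where $\frb_i$ is the base ideal of its $i$-dimensional member.
Thresholds are semicontinuous and the flag variety is complete, so
$T(x,b)$ is closed. The locus $\{\Phi_\ell<\phi\}$ is the union of the
countably many $T(x,b)$ with $r\ell b+\log\sum e^{-x_i}<\phi$. As the
ground field is uncountable, one of them contains $W$.
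\end{proof}

\begin{proposition}\label{point}
For infinitely many $\ell$, every minimizer in degree $\ell$ has
centre $y$.
\end{proposition}

\begin{proof}
Fix $\nu$ with $n<\nu<\lambda-1$. Then $\Phi_\ell(y)-\nu\log\ell$ tends
to $-\infty$, so for infinitely many $\ell$ it is no larger than any of
its earlier values. Fix a large such $\ell$ and a minimizer $v$ in
degree $\ell$. For $1\le k\le\ell$ we have
\[ \log Z_k(v)\ \ge\ \Phi_k(y)-r\ell A(v)
\ =\ \Phi_k(y)-\Phi_\ell(y)+\log Z_\ell(v), \]
and therefore
\begin{equation}\label{growth}
Z_k(v)\ \ge\ (k/\ell)^\nu\,Z_\ell(v).
\end{equation}
Suppose that the centre $W$ of $v$ has dimension $d\ge1$. We will show
that $\Phi_\ell(y')<\Phi_\ell(y)$ for general $y'\in W$, contrary to
Lemma \ref{semicont}.

Say $v$ is given on $\pi:Y\lra X$ by a stratum $S$ and positive weights
$\alpha$. A general $y'\in W$ is a smooth point of $W$, and is the
image of a point $o\in S$ at which $S\lra W$ is smooth and through
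which pass only those $E_j$ that contain $S$. Choose
$\sigma_0,\dots,\sigma_d\in R_1$ with $\sigma_0(y')\ne0$ such that the
$t_i=\sigma_i/\sigma_0$ are local parameters on $W$ at $y'$. Complete
the local equations $z_j$ of the $E_j\supseteq S$, together with the
$t_i$, to a system of parameters $(z,t,u)$ on $Y$ at $o$. We expand
$s\in R_k$ by writing $s/\sigma_0^k$ as a power series in these
parameters.

Order the monomials $z^at^bu^c$ first by $\langle\alpha,a\rangle$, then
by $|b|=\sum b_i$, and then lexicographically. Let $\Sigma_k$ be the
set of least exponents $(a,b,c)$ of non-zero elements of $R_k$. Then
$\Sigma_k+\Sigma_j\subseteq\Sigma_{k+j}$, and by choosing one section
for each element of $\Sigma_k$ we get a basis compatible with $v$. For
$\beta=(a,c)$ put
\[ \Sigma_k(\beta)=\{b\in\NN^d:(a,b,c)\in\Sigma_k\},\qquad
\rho_k(\beta)=\big(d!\,\#\Sigma_k(\beta)\big)^{1/d}, \]
and $\omega_\beta=e^{-\langle\alpha,a\rangle}/d!$. Thus
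$Z_k(v)=\sum_\beta\omega_\beta\,\rho_k(\beta)^d$.

We first bound $\rho_j(0)$ from below, uniformly in $W$. The
restriction of a section to $S$ is pulled back from $W$, so it is a
series in $t$ alone. Hence $\#\Sigma_j(0)$ is the dimension of the
restriction of $R_j$ to $W$. By (\ref{degrees}), the degree of $W$ in
the embedding defined by $rH$ is at least $e=\lceil(r\lambda)^d\rceil$.
For general $\xi_0,\dots,\xi_{d+1}\in R_1$, the monomials in the
$\xi_i$ having degree $<e$ in $\xi_{d+1}$ are therefore linearly
independent on $W$. For $j\ge e$ there are at least $e(j-e)^d/d!$ of
them of total degree $j$. Putting $e_0=\lceil(r\lambda)^n\rceil$, we
obtain
\[ \rho_j(0)\ \ge\ r\lambda\,(j-e_0)\qquad\text{for } j\ge e_0. \]
Note also that $\{0,1\}^d\subseteq\Sigma_n(0)$, as one sees from the
monomials in the $\sigma_i$.

If $I,I'\subset\NN^d$ are finite and non-empty, the Brunn--Minkowski
inequality for $I+[0,1]^d$ and $I'+[0,1]^d$ says that
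\[ \big(\#(I+I'+\{0,1\}^d)\big)^{1/d}\ \ge\ (\#I)^{1/d}+(\#I')^{1/d}. \]
Set $\ell'=\ell-n-e_0$ and $\rho=\rho_\ell$. For $0<i<\ell'$ apply this
to $\Sigma_{\ell'-i}(\beta)$ and $\Sigma_{i+e_0}(0)$. Whether or not
the first set is empty, we find
\[ \rho_{\ell'-i}(\beta)\ \le\ \max\{\rho(\beta)-r\lambda i,\ 0\}. \]
Summing the $d$-th powers and comparing with an integral gives
\[ \sum_{0<k<\ell'}\rho_k(\beta)^d\ \le\
\frac{\rho(\beta)^{d+1}}{(d+1)\,r\lambda}. \]
Multiply by $\omega_\beta$, sum over $\beta$, and use (\ref{growth}):
\begin{equation}\label{moment}
\sum_\beta\omega_\beta\,\rho(\beta)^{d+1}\ \ge\
(d+1)\,r\lambda\Big(\frac{\ell}{\nu+1}-n-e_0-1\Big)Z_\ell(v).
\end{equation}

Among subsets of the positive orthant of a given volume, the integral
of $|b|$ is least on a simplex $\{|b|\le\text{const}\}$. Applied to
$\Sigma_\ell(\beta)+[0,1]^d$, this shows that the mean of $|b|$ over
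$\Sigma_\ell(\beta)$ is at least $\frac d{d+1}\rho(\beta)-\frac d2$.
Together with (\ref{moment}) it gives
\begin{equation}\label{mean}
\frac1{Z_\ell(v)}\sum_{(a,b,c)\in\Sigma_\ell}|b|\,
e^{-\langle\alpha,a\rangle}\ \ge\
d\,r\lambda\Big(\frac\ell{\nu+1}-n-e_0-1\Big)-\frac d2
\ >\ d\,r\ell.
\end{equation}
Since $\lambda>\nu+1$, the last inequality holds once $\ell$ exceeds a
bound that depends on neither $v$ nor $W$.

Finally, let $v_\epsilon$ be the monomial valuation that gives the
$z_j$ the weights $\alpha_j$ and each $t_i$ the weight $\epsilon>0$.
(The divisors involved have normal crossings near $o$, which is all
that matters.) Its centre is $y'$, and $A(v_\epsilon)=A(v)+d\epsilon$.
A section with least exponent $(a,b,c)$ has value
$\langle\alpha,a\rangle+\epsilon|b|$ for small $\epsilon$, because only
the finitely many componentwise minimal exponents in its expansion need
be compared. Hence for small $\epsilon$
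\[ \Phi_\ell(y')\ \le\ r\ell\big(A(v)+d\epsilon\big)+
\log\sum_{(a,b,c)\in\Sigma_\ell}
e^{-\langle\alpha,a\rangle-\epsilon|b|}. \]
At $\epsilon=0$ the right side equals $\Phi_\ell(y)$, and by
(\ref{mean}) its derivative is negative. So
$\Phi_\ell(y')<\Phi_\ell(y)$, as required.
\end{proof}

Let $\ell$ be as in Proposition \ref{point}. By Proposition
\ref{convex}(ii) all the minimizers define the same flag
\[ R_\ell=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_{m+1}=0, \]
which we call the \emph{minimizing flag}. For $0\neq s\in R_\ell$ let
$j(s)$ be the index with $s\in V_{j(s)}-V_{j(s)+1}$.

\begin{proposition}\label{flag}
There exist a prime divisor $F$ over $X$ with centre $y$, an effective
$\QQ$-divisor $D'$, and rational numbers $c_0>c_1>\dots>c_m>0$ with
$\sum c_j\dim(V_j/V_{j+1})=1/r\ell$, such that:
\begin{enumerate}
\item[(i)] the flag defined by $\ord_F$ is the minimizing flag;
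\item[(ii)] for every basis $(s_i)$ compatible with this flag,
$\sum c_{j(s_i)}\dv(s_i)$ is lc at $y$ and has $F$ as an lc place;
\item[(iii)] $D'$ is lc at $y$, and $F$ is its only lc place through
$y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a minimizer $v$, a basis $(s_i)$ and a resolution as in Lemma
\ref{attained}. Write the divisor of Proposition \ref{convex}(i) as
$D=\sum c_{j(s_i)}\dv(s_i)$. The real numbers $c_j$ are positive,
strictly decreasing, and have the required sum. Since $D$ is lc at $y$
and $v(D)=A(v)$, each $E_j$ to which $v$ gives positive weight is an lc
place of $D$. Move the weight vector $\alpha$ to a nearby rational
point of the smallest rational subspace containing it. This gives a
valuation $v'$ with $v'(D)=A(v')$, whose values $x_i=v'(s_i)$ are
rational. They satisfy the same equalities and strict inequalities,
among themselves and with $0$, as the $v(s_i)$.

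As $v$ has centre $y$, the $s_i$ with $x_i>0$ span the space of
sections vanishing at $y$. So for suitable $q$ their powers
$s_i^{q/x_i}$ generate an $\frm_y$-primary ideal $\frc$, and
$v'(\frc)=q$. Choose $F$ and $D'$ for $\frc$ by tie-breaking, so that
(iii) holds. Let $w$ be the multiple of $\ord_F$ with $w(\frc)=q$. Then
$w(s_i)\ge x_i$ and $A(w)\le A(v')$.

Let $(s_i')$ be any compatible basis, numbered so that
$j(s_i')=j(s_i)$. Each $s_i'$ is a combination of those $s_k$ with
$x_k\ge x_i$, so $w(s_i')\ge x_i$. By Proposition \ref{convex}(i),
\[ A(w)\ \ge\ \sum c_{j(s_i)}w(s_i')\ \ge\ \sum c_{j(s_i)}x_i
\ =\ A(v')\ \ge\ A(w). \]
Equality holds throughout, so $w(s_i')=x_i$. Every non-zero section
belongs to a compatible basis, and (i) follows. So does (ii), with real
$c_j$. By the finiteness observed in the proof of Lemma \ref{attained},
the conditions imposed on the $c_j$ form a finite system of linear
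equations and inequalities with rational coefficients. Having a real
solution, the system has a rational one.
\end{proof}

\section{Base Loci Along a Curve}

We come to the main step. The important feature of the following
statement is that $\Theta$ is independent of $N$ and $D$.

\begin{theorem}\label{curve}
Let $\gamma:C\lra X$ be a morphism from a smooth projective curve, and
let $H$ be an ample $\QQ$-divisor that satisfies
\textup{(\ref{degrees})} at some point of $\gamma(C)$. For every
$\epsilon>0$ there is a $\QQ$-divisor $\Theta$ on $C$, with
\[ \deg\Theta\ \le\ \big((K_X+H)\cdot\gamma\big)+\epsilon, \]
that has the following property. Let $N$ be a divisor, and let $D$ be
an effective $\QQ$-divisor whose support does not contain $\gamma(C)$,
such that $N-H-D$ is nef. Then the base ideal $\frb$ of $|K_X+N|$ does
not vanish identically on $\gamma(C)$, and
\[ \gamma^*\frb\ \le\ \gamma^*D+\Theta. \]
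\end{theorem}

\begin{proof}
Let $p_1,p_2$ be the projections of $X\times C$, let $\Gamma$ be the
graph of $\gamma$, and let $g$ be the genus of $C$. Put
$\kk_0=\CC(C)$, with algebraic closure $\kk$. The generic point of
$\Gamma$ is a point $y\in X(\kk_0)$. A subvariety of $X_\kk$ through
$y$ specializes, over any $p\in C$, to an effective cycle of the same
dimension and degree whose support contains $\gamma(p)$. So
(\ref{degrees}) holds at $y$ on $X_\kk$. With a smaller $\lambda$, it
also holds for $H_0=(1-\delta)H$ if $\delta>0$ is a small rational
number. We apply \S 2 to $X_\kk$, $H_0$ and $y$, choosing $\ell$ so
large that $2g/r\ell<\epsilon/2$. We write $R_\ell$ for the complex
vector space $H^0(X,\OO_X(\ell rH_0))$.

\smallskip
\noi\emph{A boundary of small degree.} The Galois group of $\kk/\kk_0$
fixes $y$ and permutes the minimizers, so it preserves the minimizing
flag. That flag is therefore defined over $\kk_0$, and extends to a
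flag of subbundles
\[ R_\ell\otimes\OO_C=\cV_0\supset\cV_1\supset\dots\supset\cV_{m+1}=0. \]
The quotients $\cV_0/\cV_{j+1}$ are globally generated. Since the $c_j$
decrease, we get (with $c_{m+1}=0$)
\begin{equation}\label{abel}
\sum_jc_j\deg(\cV_j/\cV_{j+1})\ =\
\sum_j(c_j-c_{j+1})\deg(\cV_0/\cV_{j+1})\ \ge\ 0.
\end{equation}
Apply Lemma \ref{siegel} to each $\cV_j/\cV_{j+1}$. We obtain maps
$\cL_i\lra\cV_{j(i)}/\cV_{j(i)+1}$ that give bases at the generic
point, and by (\ref{abel})
\[ \sum_ic_{j(i)}\deg\cL_i\ \ge\ -2g/r\ell\ >\ -\epsilon/2. \]
Choose a non-zero rational section $\sigma_i$ of $\cL_i$, and lift its
image to a rational section $s_i$ of $\cV_{j(i)}$. The $s_i$ form a
basis of $R_\ell\otimes\kk_0$ compatible with the flag. Viewing them as
rational sections of $p_1^*\OO_X(\ell rH_0)$, put
\[ \cD_0\ =\ \sum_ic_{j(i)}\big(\dv(s_i)-p_2^*\dv(\sigma_i)\big). \]
This $\QQ$-divisor on $X\times C$ may contain fibres of $p_2$ with
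negative coefficients. It satisfies
\begin{equation}\label{height}
\big(\cD_0\cdot\Gamma\big)\ <\ \big(H_0\cdot\gamma\big)+\epsilon/2.
\end{equation}

The divisors $F$ and $D'$ of Proposition \ref{flag} are defined over
the function field of a finite cover $C'\lra C$. Pull all the preceding
data back to $C'$, and multiply $\epsilon$ by the degree of the cover.
Then (\ref{height}) persists. Moreover a divisor on $C'$ with the
properties asserted in the Theorem yields one on $C$, on pushing it
forward and dividing by the degree. So we may assume that $F$ and $D'$
are defined over $\kk_0$. Let $\cD'$ be the closure of $D'$ in
$X\times C$, and set
\[ \cD\ =\ (1-\eta)\cD_0+\eta\,\cD'. \]
We take the rational number $\eta>0$ so small that
$(\cD\cdot\Gamma)\le(H\cdot\gamma)+\epsilon$ and that $p_1^*H-\cD$ is
ample on the fibres of $p_2$. This is possible because $\cD_0$ has the
class of $H_0$ on these fibres. On the generic fibre $\cD$ is
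effective and lc at $y$, and $F$ is its only lc place through $y$.

\smallskip
\noi\emph{The divisor $\Theta$.} Let $\pi:Y\lra X\times C$ be a log
resolution of $\cD$ on which $F$ appears as a divisor. Thus
$\pi(F)=\Gamma$, and we have a morphism $f:F\lra C$. Write
\[ K_Y+F+\Delta\ =\ \pi^*(K_{X\times C}+\cD),\qquad
\Delta_F=\Delta_{|F}. \]
The horizontal components of $\Delta_F$ have coefficients $<1$. By
adjunction $K_F+\Delta_F\sim_\QQ f^*(K_C+\Lambda)$, where
$\deg\Lambda=(K_X\cdot\gamma)+(\cD\cdot\Gamma)$.

Over a neighbourhood of $y$ in the generic fibre of $p_2$, the divisor
$\lceil-\Delta\rceil$ is effective and exceptional, and
$R^1\pi_*\OO_Y(\lceil-\Delta\rceil-F)=0$ by local vanishing. Hence the
local ring at $y$ surjects onto the space of sections of
$\lceil-\Delta_F\rceil$ on the generic fibre of $f$. This map is
non-zero and factors through the residue field $\kk_0$, so
$f_*\OO_F(\lceil-\Delta_F\rceil)$ has rank one. Let
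$\Theta=\sum\theta_p\,p$ be the discriminant of $(F,\Delta_F)$. The
Discriminant Inequality gives
\[ \deg\Theta\ \le\ \deg\Lambda\ \le\
\big((K_X+H)\cdot\gamma\big)+\epsilon. \]

\smallskip
\noi\emph{An effective boundary near a given fibre.} Let $N$ and $D$ be
as in the statement, and fix $p\in C$. We pass to an affine
neighbourhood $C^\circ$ of $p$ on which $p$ is the divisor of a
function $t$, the bundle $\gamma^*\OO_X(K_X+N)$ is trivial, and each
$\cL_i$ has a generator $e_i$. We also require that $C^\circ$ meet the
supports of $\Theta$ and $\gamma^*D$ at most in $p$. Lift the image of
$e_i$ to a regular section $\tilde s_i$ of $\cV_{j(i)}$ over $C^\circ$.
Then
\[ \widetilde\cD\ =\ (1-\eta)\sum_ic_{j(i)}\dv(\tilde s_i)+\eta\,\cD' \]
is effective on $X\times C^\circ$. Write $\sigma_i=\phi_ie_i$. The
difference $\cD-\widetilde\cD$ is a rational combination of the
divisors of the functions $h_i=s_i/\phi_i\tilde s_i$. Now
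$s_i-\phi_i\tilde s_i$ is a rational section of $\cV_{j(i)+1}$. By
Proposition \ref{flag}(i) it vanishes along $F$ to higher order than
$s_i$ does, and so $h_i$ restricts to the constant $1$ on $F$.
Consequently $\cD$ and $\widetilde\cD$ induce the same divisor
$\Delta_F$.

\smallskip
\noi\emph{Lifting a section.} Working over $C^\circ$, replace $Y$ by a
higher model that also resolves $\widetilde\cD+p_1^*D$. This does not
affect $\Theta$. Define $\Delta'$ by
\[ K_Y+F+\Delta'\ =\
\pi^*\big(K_{X\times C^\circ}+\widetilde\cD+p_1^*D\big). \]
Since $D$ does not contain $\gamma(C)$, the divisor $F$ is not a
component of $\Delta'$, and
\[ \Delta'_{|F}\ =\ \Delta_F+f^*\gamma^*D. \]
Put $G=\pi^*p_1^*(K_X+N)-\lfloor\Delta'\rfloor$. Then
$G-F-K_Y-\{\Delta'\}$ is the pull-back of a $\QQ$-divisor that is
numerically equivalent over $C^\circ$ to
\[ p_1^*(N-H-D)+(p_1^*H-\cD), \]
and is thus relatively ample. By Kawamata--Viehweg vanishing over the
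affine curve $C^\circ$, the restriction map
$H^0(Y,\OO_Y(G))\lra H^0(F,\OO_F(G))$ is onto.

Let $d_p$ be the coefficient of $p$ in $\gamma^*D$, and put
$a=\lfloor\theta_p+d_p\rfloor$. Then $d_p-a<1-\theta_p$. By the
definition of the discriminant and the choice of $C^\circ$, every
coefficient of
\[ \Delta'_{|F}-af^*p\ =\ \Delta_F+(d_p-a)f^*p \]
is less than $1$. Rounding commutes with restriction to $F$, because
$F+\Delta'$ has normal crossing support. So $f^*t^a$ is a section of
$\OO_F(G)$, and we lift it to $Y$. The components of $\Delta'$ with
negative coefficients are $\pi$-exceptional, as $\widetilde\cD+p_1^*D$
is effective. The lift is therefore an element of
\[ H^0\big(X,\OO_X(K_X+N)\big)\otimes H^0(C^\circ,\OO_C), \]
and its restriction to $\Gamma$ is $t^a$. Hence $t^a$ lies in the ideal
generated by $\frb$ on $C^\circ$. This shows that $\gamma^*\frb$ is
defined, and that its coefficient at $p$ is at most $d_p+\theta_p$.
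\end{proof}

\section{Fujita's Theorem with a Sharp Constant}

We return to the setting of the Introduction: $L$ is big, $B$ is nef
and big, and $U=X-(\Bp(L)\cup\Bp(B))$. Let $\frb$ and $\frb_k$ be the
base ideals of $|K_X+L+(n+1)B|$ and of $|kL|$.

\begin{proof}[Proof of Theorem B]
Fix $x\in U$, and write $L=Q+E$, with $Q$ an ample $\QQ$-divisor and
$E$ an effective $\QQ$-divisor not passing through $x$. For rational
$0<\tau\le1$ set
\[ N=L+(n+1)B,\qquad H=(n+1)B+\tau Q. \]
If $W\ni x$ has dimension $d\ge1$, then $B_{|W}$ is nef and big, so the
integer $(B^d\cdot W)$ is at least $1$. Choose $a>0$ such that $Q-aB$
is ample. Then $H$ satisfies (\ref{degrees}) at $x$, with
$\lambda=n+1+\tau a$. Theorem \ref{curve}, applied with $\tau=1$, $D=E$
and a constant map $\gamma$, shows that $x$ is not a base point of
$|K_X+N|$.

Now let $\gamma$ be the map to $X$ from the normalization of the given
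curve, and take for $x$ a point of its image in $U-\Bs|kL|$. Let
$\Theta$ be the divisor that Theorem \ref{curve} attaches to $\gamma$,
$H$ and $\epsilon$. For each point $p$ of the normalization there is a
$D_k\in|kL|$ such that $\gamma^*D_k$ and $\gamma^*\frb_k$ have the same
coefficient at $p$. The Theorem applies to
$D=\tau E+\frac{1-\tau}kD_k$, since $N-H-D\sim_\QQ0$. As $\Theta$ does
not depend on $D_k$, we conclude that
\[ \gamma^*\frb\ \le\ \tau\,\gamma^*E+\tfrac{1-\tau}k\,\gamma^*\frb_k
+\Theta. \]
Take degrees, and let $\epsilon$ and $\tau$ tend to $0$:
\[ \deg\gamma^*\frb\ \le\ \tfrac1k\deg\gamma^*\frb_k+
\big((K_X+(n+1)B)\cdot\gamma\big). \]
Therefore
\begin{align*}
\big(M\cdot C\big)\ &=\ \big((K_X+L+(n+1)B)\cdot\gamma\big)
-\deg\gamma^*\frb\\
&\ge\ \big(L\cdot\gamma\big)-\tfrac1k\deg\gamma^*\frb_k
\ =\ \tfrac1k\big(P_k\cdot C\big). \qedhere
\end{align*}
\end{proof}

Theorem A is the case $V=X$ of the next statement. Recall that the
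restricted volume $\vol_{X|V}(L)$ is defined like the volume, using the
dimensions of the images of $H^0(X,\OO_X(kL))$ in $H^0(V,\OO_V(kL))$.

\begin{corollary}\label{restricted}
Let $V\subseteq X$ be a subvariety of dimension $d\ge1$ that meets $U$.
Then $d$ general members of $|K_X+L+(n+1)B|$ meet $V$ in at least
$\vol_{X|V}(L)$ points outside the base locus.
\end{corollary}

\begin{proof}
Take $k$ with $V\not\subseteq\Bs|kL|$. Choose $\mu$ to be an
isomorphism away from the two base loci, and let $V'$ be the proper
transform of $V$. The number in question is $(M^d\cdot V')$. Put
$P=\frac1kP_k$. Since $M$ and $P_k$ are free, each class
$M^i\cdot P^{d-1-i}\cdot V'$ is represented by an effective rational
$1$-cycle all of whose components meet $\mu^{-1}(U-\Bs|kL|)$. So
Theorem B gives
\[ \big(M^d\cdot V'\big)\ \ge\ \big(M^{d-1}\cdot P\cdot V'\big)
\ \ge\ \dots\ \ge\ \big(P^d\cdot V'\big). \]
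As $V\not\subseteq\Bp(L)$, the limit superior of the last term as
$k\to\infty$ is $\vol_{X|V}(L)$. This is \cite[Proposition 3.6]{DEL}
when $V=X$, and the generalized Fujita theorem of \cite{ELMNP} in
general.
\end{proof}

We can now say on which modification a Fujita approximation of
prescribed accuracy is to be found: it suffices to resolve $|mL|$ for
an explicit $m$.

\begin{corollary}
Let $c\ge0$ be a real number such that $cL-K_X-(n+1)B$ is
pseudoeffective. Then for every integer $m>c$,
\[ \Big(1-\frac cm\Big)^n\vol(L)\ \le\ \frac{(mL)^{[n]}}{m^n}
\ \le\ \vol(L). \]
\end{corollary}

\begin{proof}
The divisor $mL-K_X-(n+1)B$ is the sum of $(m-c)L$ and a
pseudoeffective class. So it is big, with volume at least
$(m-c)^n\vol(L)$, and we apply Theorem A to it. The upper bound holds
because $(mL)^{[n]}$ is the volume of the moving part of $|mL|$.
\end{proof}

\begin{remark}
Theorem B compares other invariants as well. By the duality theorem of
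\cite{BDPP}, the class $M-\frac1kP_k$ is pseudoeffective. At every
point over $U-\Bs|kL|$, the Seshadri constant of $M$ is at least that
of $\frac1kP_k$. And the morphism that $|K_X+L+(n+1)B|$ defines on $U$
has finite fibres, since $|kL|$ embeds $U$ when $k$ is large and
divisible. \qed
\end{remark}

\begin{remark}\label{open}
When $B$ is very ample, \cite[Theorem 1.8]{DEL} and subadditivity give
the pointwise estimate $v(\frb)\le\frac1kv(\frb_k)$ for every valuation
$v$. We have not proved this for an arbitrary ample $B$, and we do not
know whether it is true. Theorem \ref{curve} bounds only the total
amount by which it can fail along a curve. Nor does our argument
separate tangent vectors, so it leaves open the very ampleness half of
Fujita's conjecture. \qed
\end{remark}

\end{document}
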